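# One crossing suffices: a short proof of the monodromy theorem for mixed braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athira and Haridas described the action of a mixed braid group on an eigenspace in the first cohomology of a cyclic cover of the sphere. The generators obey an explicit reflection formula, and the representation is irreducible. When the local monodromy at infinity is nontrivial, it is a reduced multivariate Burau representation. We give a short, self-contained proof of all these statements. It uses the periods of a cohomology class and a single crossing of two paths.

## 1. Previous work and what is new

The results proved here are Theorems A and B of Athira and Haridas [AH]. Several cases and close relatives were known earlier.

- McMullen [M] treated the full braid group, with all exponents equal to 1.
- Venkataramana [V] related the pure braid monodromy to the Gassner representation when all exponents are prime to the degree.
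- Menet's thesis, summarized in [MN, §2], computes the dimension, the intersection matrix and the action of Dehn twists for pure braids with arbitrary exponents.
- Chaudhuri and Mukherjee [CM] treated mixed braid groups for certain abelian covers. Their main theorem excludes trivial local monodromy and isotropic classes.

The only proof of the full statement that I know is that of [AH]. It obtains dimensions from the Chevalley–Weil formula and from model covers. It then computes intersections of lifted contours in thirteen configurations, with up to eight crossings each, and proves spanning by a determinant. Isotropic classes need a specialization argument over infinitely many degrees. Finally, it compares matrices generator by generator.

**What is new is the proof, which needs none of these steps.** We embed the eigenspace in the Burau module by taking periods. The class of an arc has zero periods on loops that avoid the arc. So does the change in any class caused by twisting along that arc. These loops and one further loop generate the fundamental group, so evaluating on that one loop gives the reflection formula. We never divide by a self-intersection number, so isotropic classes need no separate treatment. The dimension and the intersection matrix come out as by-products.

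The argument works for twists along arbitrary arcs. It also covers trivial monodromy at infinity, which Theorem B of [AH] excludes, and all finite abelian covers.

The language is classical. Arcs between branch points serve as twisted cycles in [DM], [KY] and [L]. The description of the Burau and Gassner representations by crossed homomorphisms or twisted cohomology appears in [KM, §10] and [KLW]. The irreducibility argument is the usual one for reflection groups, as in [AH]. No theorem from these papers is assumed. We use only covering spaces, Poincaré–Lefschetz duality and elementary plane topology.

## 2. Statement

We write $i=\sqrt{-1}$. Paths are multiplied from left to right, and braids are composed as maps.

### The monodromy representation

Let $B\subset\mathbb C$ be finite, and let $p\colon X\to\mathbb P^1$ be the compact connected Riemann surface of
$$w^d=\prod_{b\in B}(z-b)^{k_b},\qquad 0<k_b<d,\qquad \gcd\bigl(d,(k_b)_{b\in B}\bigr)=1 .$$
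Put $k_\infty=-\sum_b k_b$ and $T(z,w)=(z,e^{2\pi i/d}w)$. A lift of a loop $g$ in $\mathbb C\setminus B$ that starts at $q$ ends at $T^{\Phi(g)}q$. Here the homomorphism $\Phi$ to $\mathbb Z/d$ sends a counterclockwise loop about $b$ to $k_b$.

Fix a large open disc $D\supset B$. The *mixed braid group* $\mathcal M(B)$ consists of the mapping classes of $(\mathbb C,B)$ that are supported in $D$ and preserve the exponents $k_b$. Such a braid $\sigma$ preserves $\Phi$. It therefore has a unique lift $\tilde\sigma$ that is the identity over $\mathbb P^1\setminus D$, and this lift commutes with $T$.

Fix a $d$-th root of unity $t\ne1$ and set
$$V=\{\omega\in H^1(X;\mathbb C):T^*\omega=t^{-1}\omega\},\qquad 
\rho(\sigma)=(\tilde\sigma^{-1})^*|_V,\qquad
\langle\omega,\omega'\rangle=\frac i2\int_X\omega\wedge\overline{\omega'} .$$
The Hermitian form is $\rho$-invariant. It is nondegenerate on $V$, because distinct eigenspaces of $T^*$ are orthogonal.

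The *weight* of $b$ is $y_b=t^{k_b}$. Call $b$ *visible* if $y_b\neq1$. The set $S$ of visible points is nonempty by the gcd condition. Forgetting the invisible points gives a surjection $\mathcal M(B)\to\mathcal M(S)$.

### Twists and their classes

On chains in $X$ define
$$N=\sqrt{2/d}\,\sum_{s\in\mathbb Z/d}t^{-s}T^s,\qquad\text{so that}\qquad NT=TN=tN .$$
For a path $\gamma$ with a chosen lift $\tilde\gamma$, write $[\gamma]=N\tilde\gamma$. Let $\eta$ be Poincaré duality, normalized by $\int_X\omega\wedge\eta(u)=\int_u\omega$. If $[\gamma]$ is a cycle, then $\eta[\gamma]\in V$.

An *arc* is a smoothly embedded path $a$ in $D$ that meets $B$ exactly in its two endpoints. Let it run from $b$ to $b'$, with weights $y$ and $y'$. Let $h_a$ be the counterclockwise half twist along $a$. A *twist along $a$* is either $h_a^2$ or, if $k_b=k_{b'}$, the braid $h_a$. The Artin generators and loop generators of [AH] are twists in this sense.

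Let $\ell,\ell'$ be the loops that start at the midpoint of $a$, follow $a$, go counterclockwise around $b,b'$ respectively, and return. Following [AH], we attach these data to a twist.

| $\sigma$ | $\omega_\sigma$ | $\Lambda_\sigma$ | $\lambda_\sigma$ |
|---|---|---|---|
| $h_a$ | $\dfrac{y}{1-y}\,\eta[\ell\ell'^{-1}]$ | $i(1-y)$ | $-y$ |
| $h_a^2$ | $\dfrac{yy'}{(1-y)(1-y')}\,\eta[\ell\ell'\ell^{-1}\ell'^{-1}]$ | $i(1-y)(1-y')$ | $yy'$ |

The two contours are the figure-eight and the Pochhammer contour. If an endpoint is invisible, put $\omega_\sigma=0$. A different choice of lift multiplies $\omega_\sigma$ by a power of $t$, which does not affect the theorem.

### The Burau representation

Everything above is topological, so we may move the branch points. Place the visible points at $b_1<\dots<b_m$ on the real axis, with weights $y_1,\dots,y_m$. Place the invisible points in the open upper half-plane. (Starting from the configuration of [AH], push the invisible points slightly upward.) Let $a_j$ be the segment from $b_j$ to $b_{j+1}$.

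Choose $z_0\notin D$ in the open lower half-plane, and let $r_j$ be the segment from $z_0$ to $b_j$. Let $x_j$ be the loop that follows $r_j$, goes **clockwise** around $b_j$, and returns. The $x_j$ freely generate $F=\pi_1(\mathbb C\setminus S,z_0)$.

The elements
$$x_jx_{j+1}\quad\text{and}\quad x_l\ \ (l\ne j,j+1)\tag{1}$$
are represented by loops that avoid a thin disc around $a_j$. So $\sigma_j=h_{a_j}$ fixes them. It moves $b_j$ through the lower half-plane, so it carries $x_j$ to $x_{j+1}$. Hence
$$\sigma_j^{-1}(x_{j+1})=x_j,\qquad \sigma_j^{-1}(x_j)=x_jx_{j+1}x_j^{-1}.\tag{2}$$
This is the Artin action, in the convention of [AH].

Define $\phi\colon F\to\mathbb C^\times$ by $\phi(x_j)=y_j$. Let $Z$ be the space of *crossed homomorphisms*, that is, maps $c\colon F\to\mathbb C$ with
$$c(gh)=c(g)+\phi(g)c(h).$$
The values $c(x_j)$ are arbitrary and identify $Z$ with $\mathbb C^m$. The product rule for Fox derivatives gives $c(g)=\sum_l\phi(\partial g/\partial x_l)\,c(x_l)$. So the action $c\mapsto c\circ\sigma^{-1}$ of $\mathcal M(S)$ on $Z$ has matrix
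$$\Bigl(\phi\bigl(\partial\,\sigma^{-1}(x_j)/\partial x_l\bigr)\Bigr)_{j,l}.$$
This is, by definition, the multivariate Burau representation evaluated at the weights.

The action fixes $\varepsilon=1-\phi\in Z$. Since braids fix $x_1\cdots x_m$, it also preserves the hyperplane
$$W=\{c\in Z: c(x_1\cdots x_m)=0\}.$$
We have $\varepsilon(x_1\cdots x_m)=1-t^{-k_\infty}$. If $t^{k_\infty}\ne1$, then $Z=W\oplus\mathbb C\varepsilon$, and $W\cong Z/\mathbb C\varepsilon$ is the *reduced* multivariate Burau representation. If $t^{k_\infty}=1$, then $\varepsilon\in W$.

### The theorems

**Theorem A.** *For every twist $\sigma$ along an arc and every $\omega\in V$,*
$$\rho(\sigma)\omega=\omega+\Lambda_\sigma\langle\omega,\omega_\sigma\rangle\,\omega_\sigma .$$
*If both endpoints are visible, then $\Lambda_\sigma\langle\omega_\sigma,\omega_\sigma\rangle=\lambda_\sigma-1$. The representation $\rho$ is irreducible, even on the pure braid group.*

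Here "irreducible" means that the only invariant subspaces are $0$ and $V$. The case $V=0$ can occur.

**Theorem B.** *The representation $\rho$ factors through $\mathcal M(S)$. If $t^{k_\infty}\neq1$, the factored representation is isomorphic to the reduced multivariate Burau representation $W$. If $t^{k_\infty}=1$, it is isomorphic to $W/\mathbb C\varepsilon$.*

## 3. Proof

### 3.1. Contours are multiples of arcs

Suppose a loop $x$ follows a path $r$ towards $b\in B$, goes once around $b$, and returns. The preimage of a small disc about $b$ is a disjoint union of discs, so we can shrink the small circle in $X$. For lifts with the same initial point, this gives
$$\tilde x\equiv\tilde r-T^{\pm k_b}\tilde r\quad\text{modulo boundaries.}\tag{3}$$
The sign is $+$ for a counterclockwise loop and $-$ for a clockwise loop.

**Lemma 1.** *If both endpoints of an arc $a$ are visible, then $[a]$ is a cycle. For a twist $\sigma$ along $a$, the class $\omega_\sigma$ is $\eta[a]$ times a number of modulus one.*

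*Proof.* A point $q$ over $b$ is fixed by $T^{k_b}$. So $Nq=yNq$, and $Nq=0$. The same holds over $b'$, so $[a]$ is a cycle.

Let $r,r'$ be the halves of $a$, running from its midpoint to $b,b'$. Lift all paths through one point over the midpoint. Modulo boundaries we have $[a]=[r']-[r]$, and (3) gives
$$[\ell]=(1-y)[r],\qquad[\ell']=(1-y')[r'].$$
When $k_b=k_{b'}$, the figure-eight lifts to $\tilde\ell-\tilde\ell'$. The Pochhammer contour lifts to $\tilde\ell+T^{k_b}\tilde\ell'-T^{k_{b'}}\tilde\ell-\tilde\ell'$. Applying $N$ gives $-(1-y)[a]$ and $-(1-y)(1-y')[a]$ respectively. So $\omega_\sigma$ is $-y\,\eta[a]$ or $-yy'\,\eta[a]$. ∎

Fix $\tilde z_0$ over $z_0$. The closed lower half-plane lifts to a sheet through $\tilde z_0$. Lift the $r_j$ and $a_j$ to this sheet, and put
$$\omega_j=\eta[a_j]\in V\qquad(1\le j<m).$$

### 3.2. Periods

Represent $\omega\in V$ by a singular cocycle $\alpha$, whose values we write as integrals. After replacing $\alpha$ by the average $\frac1d\sum_s t^s(T^s)^*\alpha$, we may assume $T^*\alpha=t^{-1}\alpha$. For $g\in\pi_1(\mathbb C\setminus B,z_0)$, let $\tilde g$ be the lift starting at $\tilde z_0$, and put
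$$c_\alpha(g)=\sqrt{d/2}\int_{\tilde g}\alpha .$$

**Lemma 2.** *The function $c_\alpha$ descends to an element of $Z$. The map*
$$P\colon V\to Z/\mathbb C\varepsilon,\qquad \omega\mapsto c_\alpha,$$
*is well defined, injective and $\mathcal M(B)$-equivariant. If $c\in Z$ represents $P(\omega)$, then*
$$\langle\omega,\omega_j\rangle=i\left(\frac{c(x_{j+1})}{1-y_{j+1}}-\frac{c(x_j)}{1-y_j}\right).\tag{4}$$

*Proof.* The lift of $gh$ is $\tilde g$ followed by $T^{\Phi(g)}\tilde h$. Hence
$$c_\alpha(gh)=c_\alpha(g)+t^{-\Phi(g)}c_\alpha(h).$$
For a clockwise loop $x$ as in (3), we have $t^{-\Phi(x)}=y_b$ and
$$c_\alpha(x)=(1-y_b)\sqrt{d/2}\int_{\tilde r}\alpha.\tag{5}$$
If $b$ is invisible, it follows that $c_\alpha(gxh)=c_\alpha(gh)$ for all $g,h$. So $c_\alpha$ descends to $F$, where $t^{-\Phi}$ becomes $\phi$. Thus $c_\alpha\in Z$.

*Well defined.* Two choices of $\alpha$ differ by the coboundary of a function $f$. By averaging we may take $f\circ T=t^{-1}f$. The integral of this coboundary over $\tilde g$ is $(\phi(g)-1)f(\tilde z_0)$, so $c_\alpha$ changes by a multiple of $\varepsilon$.

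*Injective.* If $c_\alpha\in\mathbb C\varepsilon$, then $\alpha$ vanishes on every closed lift $\tilde g$, since $\phi(g)=1$ for such $g$. Every loop in $X$ based at $\tilde z_0$ can be pushed off the finite set $p^{-1}(B\cup\{\infty\})$, and is then such a lift. So $\omega=0$.

*Equivariant.* The lift $\tilde\sigma$ fixes $\tilde z_0$, so $\tilde\sigma^{-1}\tilde g$ is the lift of $\sigma^{-1}g$. Hence $(\tilde\sigma^{-1})^*\alpha$ has periods $c_\alpha\circ\sigma^{-1}$.

*Formula (4).* By the definition of $\eta$,
$$\langle\omega,\omega_j\rangle=\frac i2\sqrt{2/d}\,\sum_s t^{s}\int_{T^s\tilde a_j}\alpha
=i\sqrt{d/2}\int_{\tilde a_j}\alpha .$$
In our sheet, $\tilde a_j\equiv\tilde r_{j+1}-\tilde r_j$ modulo boundaries. So (5) gives (4) for $c=c_\alpha$. Adding a multiple of $\varepsilon$ to $c$ does not change the right side of (4). ∎

### 3.3. The one crossing

Define $v_j\in Z$ by
$$v_j(x_j)=-y_j,\qquad v_j(x_{j+1})=1,\qquad v_j(x_l)=0\quad(l\neq j,j+1).$$
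It vanishes on the elements (1). These elements and $x_{j+1}$ generate $F$. Therefore
$$c\in Z\text{ vanishes on the elements (1)}\quad\Longrightarrow\quad c=c(x_{j+1})\,v_j .\tag{6}$$

**Lemma 3.** *$P(\omega_j)$ is represented by $v_j$.*

*Proof.* The cycle $[a_j]$ avoids $p^{-1}(z_0)$. By Lefschetz duality, $\omega_j$ is represented by a cocycle $\alpha$ whose value on any path $\gamma$ with ends in $p^{-1}(z_0)$ is the intersection number $[a_j]\cdot\gamma$. Averaging preserves this property, because $T[a_j]=t[a_j]$.

The elements (1) are represented by loops that avoid $a_j$, so $c_\alpha$ vanishes on them.

The loop $x_{j+1}$ approaches $b_{j+1}$ from below and turns clockwise. It crosses $a_j$ exactly once, going upward, at the moment it first leaves the lower half-plane. Its lift therefore crosses $\tilde a_j$ once, with sign $+1$, and meets no other $T^s\tilde a_j$. Thus $c_\alpha(x_{j+1})=\sqrt{d/2}\,\sqrt{2/d}=1$, and (6) gives $c_\alpha=v_j$. ∎

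Substituting $v_j$ in (4) gives the whole intersection matrix:
$$\langle\omega_j,\omega_j\rangle=\frac{i\,(1-y_jy_{j+1})}{(1-y_j)(1-y_{j+1})},\qquad
\langle\omega_j,\omega_{j+1}\rangle=\frac{-i}{1-y_{j+1}},\qquad
\langle\omega_j,\omega_l\rangle=0\quad(|j-l|>1).\tag{7}$$

### 3.4. Proof of Theorem B

The map $P$ is injective and equivariant, and the action on $Z$ factors through $\mathcal M(S)$. Hence so does $\rho$.

Suppose $\omega$ is orthogonal to every $\omega_j$, and let $c$ represent $P(\omega)$. By (4), the ratio $c(x_j)/(1-y_j)$ does not depend on $j$. So $c\in\mathbb C\varepsilon$, and $\omega=0$. It follows that **the $\omega_j$ span $V$.**

The $m-1$ vectors $v_j$ are linearly independent. They lie in $W$, because $x_1\cdots x_m$ is a product of elements (1). So they form a basis of $W$. By Lemma 3, $P(V)$ is the image of $W$ in $Z/\mathbb C\varepsilon$, and therefore
$$V\cong W/(W\cap\mathbb C\varepsilon).$$
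This is $W$ if $t^{k_\infty}\ne1$, and $W/\mathbb C\varepsilon$ otherwise. ∎

### 3.5. Proof of Theorem A

*The formula.* Let $\sigma$ be a twist along $a$. Suppose first that an endpoint of $a$ is invisible. Then $\sigma$ is supported in a disc containing at most one point of $S$. Every element of $F$ has a representative avoiding this disc. So $\sigma$ acts trivially on $F$, and hence on $V$, as the formula asserts.

Now suppose both endpoints are visible. By the change of coordinates principle [FM, §1.3], some homeomorphism supported in $D$ carries $a$ to $a_1$, the other visible points to $b_3,\dots,b_m$, and the invisible points into the upper half-plane. It lifts to an orientation-preserving, $T$-equivariant homeomorphism between the corresponding covers. We have assumed nothing about the order of the exponents, so we may take $a=a_1$. By Lemma 1 we may also replace $\omega_\sigma$ by $\omega_1$.

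Let $c$ represent $P(\omega)$. Then $\delta=c\circ\sigma^{-1}-c$ represents $P(\rho(\sigma)\omega-\omega)$. Since $\sigma$ fixes the elements (1) for $j=1$, (6) gives $\delta=\delta(x_2)\,v_1$. By (2),
$$\delta(x_2)=
\begin{cases}
c(x_1)-c(x_2), & \sigma=h_a\ \ (\text{where } y=y'),\\[2pt]
c(x_1x_2x_1^{-1})-c(x_2)=(1-y')\,c(x_1)-(1-y)\,c(x_2), & \sigma=h_a^2 .
\end{cases}$$
On the other hand, (4) says that
$$i\langle\omega,\omega_1\rangle=\frac{c(x_1)}{1-y}-\frac{c(x_2)}{1-y'} .$$
So in both cases $\delta(x_2)=\Lambda_\sigma\langle\omega,\omega_1\rangle$. Lemma 3 and the injectivity of $P$ now give
$$\rho(\sigma)\omega-\omega=\Lambda_\sigma\langle\omega,\omega_1\rangle\,\omega_1 .$$
By (7), $\Lambda_\sigma\langle\omega_1,\omega_1\rangle$ equals $-1-y$ for $h_a$ and $yy'-1$ for $h_a^2$. In both cases this is $\lambda_\sigma-1$.

*Irreducibility.* Let $U\ne0$ be a subspace invariant under the pure braids $h_{a_j}^2$. Their coefficients $\Lambda$ are nonzero. So the formula shows that $\omega_j\in U$ whenever $\omega_j$ is not orthogonal to $U$. By §3.4 this happens for some $j$. By (7), consecutive classes pair nontrivially, so $U$ contains every $\omega_j$. Hence $U=V$. ∎

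## 4. Consequences

**Dimension and relations.** If $t^{k_\infty}\neq1$, the $\omega_j$ form a basis and $\dim V=m-1$. If $t^{k_\infty}=1$, then $\dim V=m-2$. In that case, evaluation on the $x_l$ gives $\varepsilon=\sum_j\bigl(1-(y_1\cdots y_j)^{-1}\bigr)v_j$. So the only relation, up to scale, is
$$\sum_{j=1}^{m-1}\bigl(1-(y_1\cdots y_j)^{-1}\bigr)\,\omega_j=0 .$$
This relation and the matrix (7) agree with those in [AH].

**Reflections and transvections.** Suppose $V\neq0$ and both endpoints of $a$ are visible. Then $\omega_\sigma\ne0$. Indeed, take $a=a_1$. Either $m=2$ and $\omega_1$ spans $V$, or $\langle\omega_1,\omega_2\rangle\neq0$.

Hence $\rho(\sigma)-1$ has rank one and kernel $\omega_\sigma^\perp$. If $\omega_\sigma$ is not isotropic, $\rho(\sigma)$ is a complex reflection with eigenvalue $\lambda_\sigma\neq1$. If it is isotropic, $\rho(\sigma)$ is a unitary transvection.

**Abelian covers.** The proof never uses that the deck group is cyclic. Let $X\to\mathbb P^1$ be a connected Galois cover with finite abelian group $G$ and local monodromies $k_b\in G$. Let $\chi\ne1$ be a character of $G$. Read $G$ for $\mathbb Z/d$, $|G|$ for $d$, $\chi(s)$ for $t^s$, and the deck transformation $s$ for $T^s$. Theorems A and B then hold with the same proofs. This includes the covers of [CM], with no genericity condition on the character.

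## References

[AH] Athira E V and P. Haridas, *Geometric monodromy of mixed braid groups and the multivariate Burau representation*, arXiv:2608.08079.

[CM] C. Chaudhuri and S. Mukherjee, *Monodromy representations of mixed braid groups*, arXiv:2604.00146.

[DM] P. Deligne and G. D. Mostow, *Monodromy of hypergeometric functions and non-lattice integral monodromy*, Publ. Math. IHÉS 63 (1986), 5–89.

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[KLW] P. Kirk, C. Livingston and Z. Wang, *The Gassner representation for string links*, arXiv:math/9806035.

[KM] M. Kapovich and J. Millson, *Quantization of bending deformations of polygons in Euclidean space, hypergeometric integrals and the Gassner representation*, arXiv:math/0002222.

[KY] M. Kita and M. Yoshida, *Intersection theory for twisted cycles*, Math. Nachr. 166 (1994), 287–304.

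[L] E. Looijenga, *Uniformization by Lauricella functions—an overview of the theory of Deligne–Mostow*, arXiv:math/0507534.

[M] C. T. McMullen, *Braid groups and Hodge theory*, Math. Ann. 355 (2013), 893–946.

[MN] G. Menet and D.-M. Nguyen, *Representations of braid groups via cyclic covers of the sphere: Zariski closure and arithmeticity*, arXiv:2310.10401.

[V] T. N. Venkataramana, *Monodromy of cyclic coverings of the projective line*, Invent. Math. 197 (2014), 1–45; arXiv:1204.4778.
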